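# Convergence or density: a Wiener test for boundary orbits of compositions of inner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a contracting forward composition of inner functions, either almost every boundary orbit follows the interior orbits, or almost every boundary orbit is dense in the circle. This answers a question of Benini, Evdoridou, Fagella, Rippon and Stallard. An explicit series, computed from orbits inside the disc, decides which case occurs. We also obtain necessary and sufficient conditions for hitting an arbitrary shrinking target, and for the Denjoy–Wolff set of a simply connected wandering domain to have full harmonic measure. The main tool is a maximal inequality that holds with an absolute constant for every composition of inner functions. Finally, we prove a sharp almost-everywhere version of the mean ergodic theorem of Ferreira and Nicolau.

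## 1. Introduction

Let $m$ be normalised Lebesgue measure on $\mathbb T=\partial\mathbb D$. Given non-constant inner functions $f_1,f_2,\dots$, put
$$F_{k,n}=f_n\circ\cdots\circ f_{k+1},\qquad F_{n,n}=\mathrm{id},\qquad F_n=F_{0,n}.$$
We use the same letters for boundary values. The *forward composition* $(F_n)$ is *contracting* if the hyperbolic distance between $F_n(z)$ and $F_n(w)$ tends to $0$ for all $z,w\in\mathbb D$. It is *centred* if every $f_n$ fixes $0$, and then we write $g_n,G_{k,n},G_n$ instead. The *Denjoy–Wolff set* is
$$\mathcal D=\{\zeta\in\mathbb T:\ |F_n(\zeta)-F_n(0)|\to0\}.$$

Forward compositions model the dynamics of an entire function on simply connected wandering domains. The basic problem is to determine the behaviour of almost every boundary orbit from the dynamics inside the disc.

### Previous results

For the iterates of one inner function, the answer is the dichotomy of Aaronson [Aa] and Doering–Mañé [DM]. If $\sum(1-|F_n(0)|)<\infty$, then $m(\mathcal D)=1$. Otherwise almost every orbit is dense.

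For forward compositions the best results are due to Benini, Evdoridou, Fagella, Rippon and Stallard [B1, B2], building on [Po, FMP]. Let $1-\mu_n$ be the hyperbolic distortion of $f_n$ at $F_{n-1}(0)$. In the centred case $\mu_n=1-|g_n'(0)|$. They proved the following.

- If $\sum(1-|F_n(0)|)<\infty$, then $m(\mathcal D)=1$. If $\sum\mu_n(1-|F_n(0)|)=\infty$, then $m(\mathcal D)=0$ and almost every orbit is dense.
- For a centred composition and shrinking arcs $I_n$, the set where $G_n(\zeta)\in I_n$ infinitely often is null if $\sum m(I_n)<\infty$, and has full measure if $\sum\mu_n m(I_n)=\infty$.
- In the contracting case, both sets have measure $0$ or $1$. Between the two summability conditions, either outcome can occur.

The gap between these conditions is large. It contains even the iterates of $(3z^2+1)/(3+z^2)$, for which $\mu_n\asymp1/n$ and $1-F_n(0)\asymp n^{-1/2}$. The introduction of [B2] poses the following problem.

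> **Question.** Let $(F_n)$ be contracting, with $F_n(0)$ positive and tending to $1$. Must either $F_n(\zeta)\to1$ for almost every $\zeta$, or $(F_n(\zeta))$ be dense in $\mathbb T$ for almost every $\zeta$?

Ferreira and Nicolau [FN] characterised the centred compositions whose ergodic averages converge to the space average in $L^2$. When $g_n'(0)>0$, their condition is that $\prod_{(1-\varepsilon)N\le n\le N}g_n'(0)\to0$ for every $\varepsilon\in(0,1)$. It does not decide whether individual orbits are equidistributed. See [Be, EFRS] for later work on shrinking targets and mixing rates.

### New results

**Theorem A (dichotomy).** *Let $(F_n)$ be a forward composition of inner functions which is contracting or satisfies $|F_n(0)|\to1$. Then almost every $\zeta\notin\mathcal D$ has a dense orbit. More precisely, if $E_n\subset\mathbb T$ are measurable and $\inf_n m(E_n)>0$, then almost every $\zeta\notin\mathcal D$ satisfies $F_n(\zeta)\in E_n$ infinitely often.*

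Together with the zero–one law, this answers the Question affirmatively. The composition structure is essential: the conclusion fails for general contracting sequences of finite Blaschke products (Example 5.1).

To decide between the alternatives, define, for $0\le k\le n$,
$$d_n=1-|F_n(0)|^2,\qquad K(k,n)=K(n,k)=\frac{1-|F_{k,n}(0)|^2+|F_{k,n}(0)-F_n(0)|^2}{d_n}.$$
Put
$$\operatorname{Cap}_\infty=\lim_{N\to\infty}\ \sup_\nu\Big(\sum_{k,n}K(k,n)\nu_k\nu_n\Big)^{-1},$$
where $\nu$ ranges over finitely supported probability vectors on $\{N,N+1,\dots\}$. Define a set $S$ of times recursively: $0\in S$, and for $n\ge1$,
$$n\in S\iff\sum_{k\in S,\,k<n}d_kK(k,n)\le2\sum_{k\in S,\,k<n}d_k.\tag{1.1}$$

**Theorem B (Wiener test).** *Under the hypothesis of Theorem A,*
$$\operatorname{Cap}_\infty\le m(\mathbb T\setminus\mathcal D)\le C\operatorname{Cap}_\infty,$$
*where $C$ is an absolute constant. If $(F_n)$ is contracting, then:*

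1. *if $\sum_{n\in S}(1-|F_n(0)|)<\infty$, then $m(\mathcal D)=1$;*
2. *if $\sum_{n\in S}(1-|F_n(0)|)=\infty$, then $m(\mathcal D)=0$ and almost every orbit is dense.*

Thus the Aaronson–Doering–Mañé theorem holds for every contracting composition once its series is restricted to $S$. The same test solves the shrinking target problem.

**Theorem C (shrinking targets).** *Let $(G_n)$ be any centred composition. Let $I_n$ be arcs with midpoints $\xi_n$ and $0<m(I_n)\to0$, and let $\mathcal H=\limsup G_n^{-1}(I_n)$. Put $z_0=0$ and $z_n=(1-m(I_n))\xi_n$. Define $\operatorname{Cap}_\infty$ and $S$ as above, using*
$$d_n=1-|z_n|^2,\qquad K(k,n)=\operatorname{Re}\frac{1+\bar z_nG_{k,n}(z_k)}{1-\bar z_nG_{k,n}(z_k)}\quad(k\le n).$$
*Then $\operatorname{Cap}_\infty\le m(\mathcal H)\le C\operatorname{Cap}_\infty$. If $(G_n)$ is contracting, then $m(\mathcal H)$ is $0$ or $1$ according as $\sum_{n\in S\setminus\{0\}}m(I_n)$ converges or diverges.*

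*Moreover, $\mathcal H$ changes only by a null set if the $I_n$ are replaced by measurable subsets $E_n\subset I_n$ with $\inf m(E_n)/m(I_n)>0$.*

Theorem 6.1 gives the corresponding criterion for wandering domains, with no assumption on their boundaries.

Our last result concerns equidistribution. For a centred composition let $\tau_n=\mu_1+\dots+\mu_n$, and divide time into *blocks* $B_i=\{n\ge1:i\le\tau_n<i+1\}$, $i\ge0$. Let $\kappa(N,\varepsilon)$ be the least number of blocks that together contain at least $\varepsilon N$ of the integers $1,\dots,N$. Consider the condition
$$\sum_{j\ge1}e^{-\kappa(2^j,\varepsilon)}<\infty\quad\text{for every }\varepsilon\in(0,1).\tag{P}$$

**Theorem D (pointwise ergodic theorem).** *If (P) holds, then almost every orbit $(G_n(\zeta))$ is equidistributed in $\mathbb T$. If (P) fails and $g_n'(0)\ge0$ for all $n$, then almost no orbit is equidistributed.*

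So (P) is necessary and sufficient for non-negative multipliers. For general multipliers we claim only sufficiency, but no weaker condition on the moduli $|g_n'(0)|$ suffices.

If $(\mu_n)$ is non-increasing, then $\varepsilon N\mu_N/2\le\kappa(N,\varepsilon)\le2+\varepsilon N\mu_{N/2}$ for even $N$ and $\varepsilon\le1/2$. Hence (P) holds if $n\mu_n/\log\log n\to\infty$, and fails if $n\mu_n=O(\log\log n)$. The condition of [FN] in this case is $n\mu_n\to\infty$. In particular, mean ergodicity does not imply pointwise ergodicity.

### Methods

Theorems A–C rest on the maximal inequality of Section 3. Its proof combines a last-visit decomposition with a variant of Uchiyama's subharmonic-function argument for Carleson measures (see [PTW]).

The form of the capacity is suggested by the Martin capacity of Benjamini, Pemantle and Peres [BPP]. Their theorem uses the Markov property, which visits to arcs do not have. Corollary 4.3 and the series test are dynamical counterparts of results on limsup sets of balls due to Cassels [Ca] and Beresnevich–Velani [BV]. Martingale methods for iterates of inner functions appear in [CFLQ, KT].

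## 2. Preliminaries

For $z\in\mathbb D$ write
$$P_z(\xi)=\frac{1-|z|^2}{|\xi-z|^2},\qquad d\omega_z=P_z\,dm,\qquad P[h](z)=\int h\,d\omega_z,\qquad b_z(w)=\frac{w-z}{1-\bar zw}.$$
The Poisson kernels span a dense subspace of $L^2(m)$. Löwner's lemma [DM, Corollary 1.5] says that, for inner $g$ and integrable $h$,
$$P[h\circ g]=P[h]\circ g.\tag{2.1}$$
In particular, centred inner functions preserve $m$. Harnack's inequality gives, for harmonic $v\ge0$,
$$v(w)\ge\tfrac14\big(1-|b_z(w)|^2\big)v(z).\tag{2.2}$$
For $\xi\in\mathbb T$ we have
$$|b_z(\xi)-b_z(0)|^2=(1-|z|^2)P_z(\xi)=\frac{(1-|z|^2)^2}{|\xi-z|^2}.\tag{2.3}$$
For $\alpha\ge2$ let $J_\alpha(z)=\{\xi\in\mathbb T:|\xi-z|<\alpha(1-|z|^2)\}$. This is the open set on which (2.3) exceeds $\alpha^{-2}$.

Fix a centred composition $(G_n)$ until the end of Section 4. Let $\mathcal G_n$ be the $\sigma$-algebra generated by $G_n$ and the null sets. These decrease to a $\sigma$-algebra $\mathcal G_\infty$. Write $\mathbb E_n$ for conditional expectation given $\mathcal G_n$, $0\le n\le\infty$. For $h\in L^2$, Doob's theorems give $\mathbb E_nh\to\mathbb E_\infty h$ a.e. and $\|\sup_n|\mathbb E_nh|\|_2\le2\|h\|_2$. By (2.1),
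$$\mathbb E_nP_w=P_{G_n(w)}\circ G_n.\tag{2.4}$$

If $(G_n)$ is contracting, (2.4) gives $\mathbb E_\infty P_w=1$ for all $w$, so $\mathcal G_\infty$ is trivial. This is Pommerenke's zero–one law [Po]. In this case also $G_{k,n}\to0$ on the open set $G_k(\mathbb D)$ for each fixed $k$, and hence on $\mathbb D$ by Vitali's theorem.

To a *space-time point* $x=(n,z)$, with $n\ge0$ and $z\in\mathbb D$, attach a probability density and a *shadow*:
$$\Pi_x=P_z\circ G_n,\qquad\Sigma_\alpha(x)=G_n^{-1}(J_\alpha(z))\subset\mathbb T.$$
For $k\le n$, (2.1) gives
$$\int\Pi_{(k,w)}\Pi_{(n,z)}\,dm=P[P_z](G_{k,n}(w))=\operatorname{Re}\frac{1+\bar zG_{k,n}(w)}{1-\bar zG_{k,n}(w)}.\tag{2.5}$$

## 3. The maximal inequality

Define
$$M_\alpha h(\zeta)=\sup\Big\{\int|h|\,\Pi_x\,dm:\ \zeta\in\Sigma_\alpha(x)\Big\}.$$
The supremum is over all times and all scales simultaneously.

**Theorem 3.1.** *There is an absolute constant $C_0$ such that, for every centred composition, $h\in L^2$, $\alpha\ge2$ and $t>0$,*
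$$m(M_\alpha h>t)\le C_0\alpha^2t^{-2}\|h\|_2^2.$$

Preimages of arcs under inner functions can be very irregular. The following lemma takes the place of a covering argument.

**Lemma 3.2.** *Let $\theta_1,\dots,\theta_r$ be inner functions and $t_1,\dots,t_r\ge0$. Suppose that*
$$\varphi:=\sum_jt_j(1-|\theta_j|^2)\le1\quad\text{in }\mathbb D.$$
*If $H$ belongs to the Hardy space $H^2$ and $|H|\ge1-|\theta_j|^2$ in $\mathbb D$ for every $j$, then $\varphi(0)\le3e\|H\|_2^2$.*

*Proof.* Let $\Psi(s)=s-s^2/2+s^3/9$. Then $(s\Psi'(s))'=(1-s)^2$, and $\Psi'\ge1/3$ on $[0,1]$. Consider
$$V=e^{1-\varphi}|H|^2+\sum_jt_j\big(\Psi(1)-\Psi(|\theta_j|^2)\big).$$
We have $\partial\bar\partial\,\Psi(|\theta_j|^2)=(1-|\theta_j|^2)^2|\theta_j'|^2$. Also
$$\partial\bar\partial\big(e^{1-\varphi}|H|^2\big)=e^{1-\varphi}\Big(|H'-H\,\partial\varphi|^2+|H|^2\sum_jt_j|\theta_j'|^2\Big)\ge\sum_jt_j(1-|\theta_j|^2)^2|\theta_j'|^2.$$
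So $V$ is subharmonic. Since the $\theta_j$ are inner, the mean of the sum in $V$ over $|z|=\rho$ tends to $0$ as $\rho\to1$. Therefore $\varphi(0)/3\le V(0)\le e\|H\|_2^2$. ∎

*Proof of Theorem 3.1.* We may assume $h\ge0$ and $t=1$. The set $\{M_\alpha h>1\}$ is the union of the shadows $\Sigma_\alpha(x)$ with $\int h\Pi_x\,dm>1$. Since the $J_\alpha(z)$ are open, countably many of these shadows have the same union. It therefore suffices to bound the union of finitely many of them. List their points as $x_j=(n_j,z_j)$ with $n_1\le\dots\le n_r$, and put
$$\theta_j=b_{z_j}\circ G_{n_j}.$$

*The weights.* For $i>j$, the function $G_{n_i}$ factors through $G_{n_j}$. Hence, up to null sets,
$$\Sigma_\alpha(x_j)\setminus\bigcup_{i>j}\Sigma_\alpha(x_i)=G_{n_j}^{-1}(A_j)$$
for some measurable $A_j\subset J_\alpha(z_j)$. These sets are disjoint and have the same union as the shadows. Put $t_j=\omega_{z_j}(A_j)/4$ and define $\varphi$ as in Lemma 3.2. By (2.2), (2.1) and disjointness, for every $w\in\mathbb D$,
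$$\varphi(w)\le\sum_j\omega_{G_{n_j}(w)}(A_j)=\sum_j\omega_w\big(G_{n_j}^{-1}(A_j)\big)\le1.$$
On the other hand, by (2.3),
$$\varphi(0)=\frac14\sum_j(1-|z_j|^2)\,\omega_{z_j}(A_j)\ge\frac1{4\alpha^2}\sum_jm(A_j)=\frac1{4\alpha^2}\,m\Big(\bigcup_j\Sigma_\alpha(x_j)\Big).\tag{3.1}$$

*The function $H$.* Let $h^*=\sup_n\mathbb E_nh$. Let $H$ be holomorphic with $\operatorname{Re}H=4P[h^*]$ and $\operatorname{Im}H(0)=0$. Then
$$\|H\|_2^2\le32\|h^*\|_2^2\le128\|h\|_2^2.$$
Write $\mathbb E_{n_j}h=h_j\circ G_{n_j}$ with $h_j\ge0$. Then $P[h_j](z_j)=\int h\Pi_{x_j}\,dm>1$. By (2.1) and (2.2),
$$|H|\ge4P[h_j\circ G_{n_j}]=4P[h_j]\circ G_{n_j}\ge1-|\theta_j|^2.$$
Lemma 3.2 and (3.1) now give the theorem with $C_0=1536e$. ∎

## 4. Capacity and differentiation

For a set $\Lambda$ of space-time points, define
$$\operatorname{Cap}(\Lambda)=\sup\big\{\|\Phi\|_2^{-2}:\ \Phi\text{ is a finite convex combination of the }\Pi_x,\ x\in\Lambda\big\},$$
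with $\operatorname{Cap}(\emptyset)=0$. Put $\operatorname{Cap}_\infty(\Lambda)=\lim_N\operatorname{Cap}(\Lambda\cap\{n\ge N\})$. By (2.5), these quantities are computed from interior orbits alone.

**Proposition 4.1.**

(a) *We have $m\big(\bigcup_{x\in\Lambda}\Sigma_\alpha(x)\big)\le C_0\alpha^2\operatorname{Cap}(\Lambda)$.*

(b) *If $E_n\subset\mathbb T$ are measurable and $\omega_z(E_n)\ge\delta>0$ for all $(n,z)\in\Lambda$, then $m(\limsup G_n^{-1}(E_n))\ge\delta^2\operatorname{Cap}_\infty(\Lambda)$.*

*Proof.* (a) As before, we may assume that $\Lambda$ is finite and non-empty. Let $\Phi$ be the element of least norm in the convex hull of the $\Pi_x$. Then $\int\Phi\,\Pi_x\,dm\ge\|\Phi\|_2^2$ for every $x\in\Lambda$. So $M_\alpha\Phi\ge\|\Phi\|_2^2$ on the union of the shadows. By Theorem 3.1, this union has measure at most $C_0\alpha^2\|\Phi\|_2^{-2}$.

(b) Let $W_N=\bigcup_{n\ge N}G_n^{-1}(E_n)$. If $x=(n,z)\in\Lambda$ and $n\ge N$, then $\int_{W_N}\Pi_x\,dm\ge\omega_z(E_n)\ge\delta$. Thus every convex combination $\Phi$ of these densities satisfies $\delta\le m(W_N)^{1/2}\|\Phi\|_2$. Optimise over $\Phi$ and let $N\to\infty$. ∎

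Call a sequence $x_n=(n,z_n)$ *admissible* if $(G_n)$ is contracting or $|z_n|\to1$.

**Proposition 4.2.** *Let $(x_n)$ be admissible, $h\in L^2$ and $\alpha\ge2$. Then, almost everywhere,*
$$\Omega h:=\limsup_{n\to\infty}\ \mathbf 1_{\Sigma_\alpha(x_n)}\Big|\int h\,\Pi_{x_n}\,dm-\mathbb E_\infty h\Big|=0.$$

*Proof.* The operator $\Omega$ is sublinear, and $\Omega h\le M_\alpha h+|\mathbb E_\infty h|$. By Theorem 3.1, the functions with $\Omega h=0$ a.e. form a closed subspace of $L^2$. So it suffices to take $h=P_w$.

Put
$$u_n(z)=\operatorname{Re}\frac{1+\bar zG_n(w)}{1-\bar zG_n(w)},\qquad|z|\le1.$$
By (2.5) and (2.4), $\int h\Pi_{x_n}\,dm=u_n(z_n)$ and $\mathbb E_nh(\zeta)=u_n(G_n(\zeta))$. Since $|G_n(w)|\le|w|$, the Lipschitz constant of $u_n$ is at most $2|G_n(w)|/(1-|w|)^2$. Hence, on $\Sigma_\alpha(x_n)$,
$$\Big|\int h\,\Pi_{x_n}\,dm-\mathbb E_nh\Big|\le\frac{2\alpha\,|G_n(w)|\,(1-|z_n|^2)}{(1-|w|)^2}.$$
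This tends to $0$ by admissibility, and $\mathbb E_nh\to\mathbb E_\infty h$ a.e. ∎

**Corollary 4.3.** *Let $(x_n)$ be admissible, and let $E_n$ be measurable sets with $\omega_{z_n}(E_n)\ge\delta>0$. Then for every $\alpha\ge2$, up to a null set,*
$$\limsup\Sigma_\alpha(x_n)\subset\limsup G_n^{-1}(E_n).$$

*Proof.* Let $Q_N=\{\zeta:G_n(\zeta)\notin E_n\text{ for all }n\ge N\}$. For $n\ge N$ we have $\int_{Q_N}\Pi_{x_n}\,dm\le1-\delta$. By Proposition 4.2,
$$\mathbb E_\infty\mathbf 1_{Q_N}\le1-\delta\quad\text{a.e. on }\limsup\Sigma_\alpha(x_n).$$
The sets $Q_N$ increase to $Q=\mathbb T\setminus\limsup G_n^{-1}(E_n)$, which belongs to $\mathcal G_\infty$. By monotone convergence, $\mathbf 1_Q\le1-\delta$ a.e. on $\limsup\Sigma_\alpha(x_n)$. ∎

## 5. Proofs of Theorems A, B and C

Given $(F_n)$, put $z_n=-F_n(0)$ and $g_n=b_{z_n}^{-1}\circ f_n\circ b_{z_{n-1}}$. The $g_n$ are centred, and
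$$F_n=b_{z_n}\circ G_n.\tag{5.1}$$
Conversely, a centred composition and any points $z_n\in\mathbb D$ with $z_0=0$ define a forward composition through (5.1). One composition is contracting if and only if the other is.

Write $x_n=(n,z_n)$ and $\Pi_n=\Pi_{x_n}$. The hypothesis of Theorem A says that $(x_n)$ is admissible. By (2.3),
$$\Pi_n=\frac{|F_n-F_n(0)|^2}{d_n},\qquad\Sigma_\alpha(x_n)=\{|F_n-F_n(0)|>1/\alpha\}.$$
Consequently
$$\mathbb T\setminus\mathcal D=\bigcup_{\alpha=2}^\infty\limsup_n\Sigma_\alpha(x_n).\tag{5.2}$$
The map $F_k$ pushes $\Pi_k\,dm$ forward to $m$. So for $k\le n$,
$$\int\Pi_k\Pi_n\,dm=\frac1{d_n}\int|F_{k,n}-F_n(0)|^2\,dm=K(k,n).\tag{5.3}$$
By (2.5), the kernels in Theorems B and C therefore agree, and $\operatorname{Cap}_\infty=\operatorname{Cap}_\infty(\{x_n\})$.

**Proof of Theorem A.** We have $\omega_{z_n}(b_{z_n}^{-1}(E_n))=m(E_n)$. Apply Corollary 4.3 to the sets $b_{z_n}^{-1}(E_n)$ and use (5.2). For density, take all $E_n$ equal to one arc, and let this arc run through a countable base of $\mathbb T$. ∎

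Note that $\mathcal D\in\mathcal G_\infty$, so $m(\mathcal D)\in\{0,1\}$ in the contracting case.

**Proof of Theorem B.** We have
$$\omega_{z_n}(J_\alpha(z_n))=m\{\xi:|\xi-F_n(0)|>1/\alpha\}\ge1-1/\alpha.$$
By Corollary 4.3 and (5.2), for every $\alpha\ge2$,
$$\mathbb T\setminus\mathcal D=\limsup\Sigma_\alpha(x_n)\quad\text{up to a null set.}\tag{5.4}$$
Proposition 4.1(a) with $\alpha=2$ gives $m(\mathbb T\setminus\mathcal D)\le4C_0\operatorname{Cap}_\infty$. Part (b) gives $m(\mathbb T\setminus\mathcal D)\ge(1-1/\alpha)^2\operatorname{Cap}_\infty$, and we let $\alpha\to\infty$.

Now suppose that $(F_n)$ is contracting. Put
$$\sigma_N=\sum_{n\in S,\,n\le N}d_n\ \ge1,\qquad Y_{N,L}=\sum_{n\in S,\,N<n\le L}d_n\Pi_n.$$
The series in the theorem converges exactly when $\sigma_\infty<\infty$. Note that $1\le d_nK(n,n)\le2$. By (5.3) and (1.1),
$$\|Y_{N,L}\|_2^2\le\sum_{n\in S,\,N<n\le L}d_n(2+4\sigma_{n-1})\le6\sigma_L(\sigma_L-\sigma_N).\tag{5.5}$$

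*Suppose $\sigma_\infty=\infty$.* Use the convex combination $Y_{N,L}/(\sigma_L-\sigma_N)$ in the definition of capacity, and let $L\to\infty$. By (5.5), $\operatorname{Cap}_\infty\ge1/6$. So $m(\mathcal D)<1$, whence $m(\mathcal D)=0$. Theorem A gives density.

*Suppose $\sigma_\infty<\infty$.* Let $Y_N=Y_{N,\infty}$. By (5.5), $\|Y_N\|_2\to0$ as $N\to\infty$. Fix $N$. We claim that
$$\int Y_N\Pi_n\,dm>\tfrac12\quad\text{for all large }n.$$
If $n\in S$ and $n>N$, the integral is at least $d_nK(n,n)\ge1$. If $n\notin S$ and $n>N$, then (1.1) gives
$$\int Y_N\Pi_n\,dm\ge\sum_{k\in S,\,N<k<n}d_kK(k,n)>2\sigma_N-\sum_{k\in S,\,k\le N}d_kK(k,n).$$
For fixed $k$ we have $G_{k,n}(z_k)\to0$, so $K(k,n)\to1$ by (2.5). The right side therefore tends to $\sigma_N\ge1$. This proves the claim.

By the claim, $\limsup\Sigma_2(x_n)\subset\{M_2Y_N>1/2\}$. Theorem 3.1 and (5.4) give $m(\mathbb T\setminus\mathcal D)\le16C_0\|Y_N\|_2^2$, which tends to $0$. ∎

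**Proof of Theorem C.** Define $(F_n)$ by (5.1). Since $|z_n|\to1$, the sequence $(x_n)$ is admissible. We have $m(I_n)\le d_n\le2m(I_n)$. For $\xi\in I_n$ we have $|\xi-z_n|\le(\pi+1)m(I_n)$, so $I_n\subset J_5(z_n)$.

Let $E_n\subset I_n$ satisfy $m(E_n)\ge\delta\,m(I_n)$. By (2.3), $\omega_{z_n}(E_n)\ge\delta/50$. Corollary 4.3 and (5.4) show that, up to null sets,
$$\limsup G_n^{-1}(E_n)=\limsup\Sigma_5(x_n)=\mathbb T\setminus\mathcal D.$$
This includes the case $E_n=I_n$. Now apply Theorem B. ∎

**Relation to iteration.** Suppose $F_n=f^{\circ n}$, where $f$ has Denjoy–Wolff point $p\in\mathbb T$. Julia's lemma gives $|p-F_n(0)|^2\le d_n$, so
$$d_{n-k}/d_n\le K(k,n)\le3d_{n-k}/d_n+2.$$
If $\sum d_n=\infty$, weights proportional to $d_n$ give $\operatorname{Cap}_\infty\ge1/10$. So the capacity test reduces to the classical series.

Theorem B also applies to any subsequence of the iterates. For $f(z)=(3z^2+1)/(3+z^2)$ the kernel is comparable to $\sqrt{(n+1)/(n-k+1)}$, and hence to the Martin kernel for the return times of simple random walk on $\mathbb Z$. Comparing with [BPP], for infinite $A\subset\mathbb N$, almost every orbit $(f^{\circ n}(\zeta))_{n\in A}$ is dense if the walk almost surely returns to $0$ at infinitely many times in $2A$. Otherwise almost every such orbit converges to $1$.

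**Example 5.1.** *There is a contracting sequence of finite Blaschke products $F_n$, not a forward composition, with $0<F_n(0)\to1$, for which almost every boundary orbit is neither convergent nor dense.*

For $j\ge2$ let $N=N_j=2^{j^4}$. For each non-empty set $T$ of $N$th roots of unity, put
$$\Phi_{j,T}(z)=\frac1{N\log N}\sum_{\eta\in T}\frac{\eta+z^j}{\eta-z^j}.$$
List the finite Blaschke products $(1-\Phi_{j,T})/(1+\Phi_{j,T})$ in order of increasing $j$. They are functions of $z^j$, so the sequence is contracting. Their values at $0$ are positive and tend to $1$, since $0<\Phi_{j,T}(0)\le1/\log N$.

By the Borel–Cantelli lemma, for almost every $\zeta$ and all large $j$, the point $\zeta^j$ is at distance at least $1/(N\sqrt{\log N})$ from every $N$th root of unity. The summands at $\zeta$ are $i\cot(\vartheta/2)$, where $\vartheta=\arg(\zeta^j/\eta)$ runs through $N$ equally spaced angles. Each is $O(N\sqrt{\log N})$. The positive cotangents sum to $(1/\pi+o(1))N\log N$, and the negative ones to $-(1/\pi+o(1))N\log N$.

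Hence the limit set of the values $\Phi_{j,T}(\zeta)$ is exactly $i[-1/\pi,1/\pi]$. The limit set of the orbit is a non-degenerate proper arc. ∎

## 6. Wandering domains

Let $f$ be a transcendental entire function, and let $U_0,U_1,\dots$ be an orbit of simply connected wandering domains. Fix $w_0\in U_0$ and put $w_n=f^{\circ n}(w_0)$. Let $\omega$ be harmonic measure on $\partial U_0$ at $w_0$, and put
$$\rho(p)=\limsup_{n\to\infty}|f^{\circ n}(p)-w_n|,\qquad p\in\partial U_0.$$
The Denjoy–Wolff set of $U_0$ is $\{\rho=0\}$. By [B1, Theorem C], it has full measure if $\sum\operatorname{dist}(w_n,\partial U_n)^{1/2}<\infty$.

Choose Riemann maps $\phi_n:\mathbb D\to U_n$ with $\phi_n(0)=w_n$. The maps $g_n=\phi_n^{-1}\circ f\circ\phi_{n-1}$ fix $0$, and they are inner because $f$ preserves the Julia set. Let
$$\Lambda_\varepsilon=\{(n,z):|\phi_n(z)-w_n|=\varepsilon\}.$$

**Theorem 6.1.**

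(a) *There are absolute constants $c,C>0$ such that, for every $\varepsilon>0$,*
$$\omega(\rho>\varepsilon)\le C\operatorname{Cap}_\infty(\Lambda_\varepsilon),\qquad\omega(\rho\ge\varepsilon/2)\ge c\operatorname{Cap}_\infty(\Lambda_\varepsilon).$$
*In particular, the Denjoy–Wolff set has full harmonic measure if and only if $\operatorname{Cap}_\infty(\Lambda_\varepsilon)=0$ for every $\varepsilon>0$.*

(b) *Suppose that $(G_n)$ is contracting, and that some Riemann maps $\psi_n:\mathbb D\to U_n$ extend to an equicontinuous family on $\overline{\mathbb D}$. Then either the Denjoy–Wolff set has full harmonic measure, or for every sequence $p_n\in\partial U_n$ we have $\liminf|f^{\circ n}(p)-p_n|=0$ for $\omega$-almost every $p$.*

*Proof.* (a) The radial limits of $\phi_0$ push $m$ forward to $\omega$. By Lindelöf's theorem, $f^{\circ n}\circ\phi_0=\phi_n\circ G_n$ a.e. on $\mathbb T$.

If $|\phi_n(G_n(\zeta))-w_n|>\varepsilon$, the radius ending at $G_n(\zeta)$ contains a point $z$ with $(n,z)\in\Lambda_\varepsilon$. Then $\zeta\in\Sigma_2(n,z)$. Proposition 4.1(a) gives the first inequality.

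For the second, let $E_n=\{\xi\in\mathbb T:|\phi_n(\xi)-w_n|>\varepsilon/2\}$. By Proposition 4.1(b), it suffices to bound $\omega_z(E_n)$ below by an absolute constant for $(n,z)\in\Lambda_\varepsilon$. If the closed disc of radius $\varepsilon/2$ about $w_n$ lies in $U_n$, then $\omega_z(E_n)=1$.

Otherwise, start Brownian motion at $\phi_n(z)$. With an absolute positive probability, it makes a loop around that disc before leaving the annulus $\varepsilon/2<|w-w_n|<2\varepsilon$. Such a loop cannot lie in the simply connected domain $U_n$. So on this event the motion leaves $U_n$ inside the annulus, which gives the bound.

(b) Apply Theorem A and the zero–one law to $f_n=\psi_n^{-1}\circ f\circ\psi_{n-1}$. If $m(\mathcal D)=1$, equicontinuity and contraction give the first alternative. If $m(\mathcal D)=0$, write $p_n=\psi_n(\xi_n)$ and let $E_n$ be the arc of length $1/q$ centred at $\xi_n$. Theorem A for $q=1,2,\dots$, together with equicontinuity, gives the second alternative. ∎

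## 7. Proof of Theorem D

In this section exponents denote powers. Put $\lambda_n=g_n'(0)$ and $\lambda_{k,n}=\lambda_{k+1}\cdots\lambda_n$, so that $|\lambda_{k,n}|\le e^{-(\tau_n-\tau_k)}$. When $\tau_n\to\infty$, let $n_i=\min\{n\ge0:\tau_n\ge i\}$. Then $i\le\tau_{n_i}<i+1$, and $B_i$ consists of the positive integers in $[n_i,n_{i+1})$.

The powers $G_n^r$, $r\in\mathbb Z$, form an orthonormal basis of $L^2(\mathcal G_n)$. Thus for $k\le n$ and $\ell\ge1$,
$$\mathbb E_nG_k^\ell=\sum_{r=1}^\ell\langle z^\ell,G_{k,n}^r\rangle\,G_n^r.\tag{7.1}$$

### Sufficiency

Condition (P) forces $\tau_n\to\infty$, since otherwise $\kappa$ is bounded.

**Lemma 7.1.** *Suppose $\tau_n\to\infty$. Let $T$ be a non-empty finite set of positive integers and put $s_i=\#(T\cap B_i)$. For each $\ell\ge1$ there is $c_\ell>0$, depending only on $\ell$, such that*
$$m\Big(\Big|\sum_{n\in T}G_n^\ell\Big|>t\Big)\le4\exp\Big(-\frac{c_\ell t^2}{\sum_is_i^2}\Big)\qquad(t>0).$$

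*Proof.* The Schwarz–Pick lemma, applied to $g_n(z)/z$, gives $|g_n(z)|\le(1-\mu_n/3)|z|$ for $|z|\le1/2$. So $|G_{k,n}|\le\frac12e^{-(\tau_n-\tau_k)/3}$ on $|z|=1/2$. Cauchy's estimates in (7.1) give
$$\|\mathbb E_nG_k^\ell\|_\infty\le2^\ell e^{-(\tau_n-\tau_k)/3}\qquad(k\le n).\tag{7.2}$$

Let $Z=\sum_{n\in T}G_n^\ell$ and $\Delta_i=\mathbb E_{n_i}Z-\mathbb E_{n_{i+1}}Z$. By (7.2), $Z=\sum_{i\ge0}\Delta_i$ in $L^\infty$. Terms from blocks after $B_i$ contribute nothing to $\Delta_i$. Each term from $B_i$ contributes at most $2$, and (7.2) controls the earlier terms. Thus
$$\|\Delta_i\|_\infty\le C_\ell\sum_{q\le i}s_qe^{-(i-q)/3}.$$
By Young's convolution inequality, $\sum\|\Delta_i\|_\infty^2\le C_\ell'\sum s_i^2$. The $\Delta_i$ are reverse martingale differences. Apply the Azuma–Hoeffding inequality to their real and imaginary parts. ∎

Fix $\ell\ge1$ and $\delta\in(0,1)$, and let $\varepsilon=\min(\delta,c_\ell\delta^2)$. Let $N=2^j$ be so large that $p=\kappa(N,\varepsilon)-1\ge1$. Discard the $p$ blocks with the largest intersections with $[1,N]$. They contain fewer than $\varepsilon N$ of these integers, so each remaining block contains at most $\varepsilon N/p$ of them.

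For $L\le N$, apply the lemma to the remaining integers in $[1,L]$, if there are any. Here $\sum s_i^2\le\varepsilon N^2/p$, so
$$m\Big(\Big|\sum_{n=1}^LG_n^\ell\Big|>2\delta N\Big)\le4e^{-p}.$$
Use this for $L=\lfloor r\delta N\rfloor$ with integers $1\le r\le1/\delta$. By (P) and the Borel–Cantelli lemma, for almost every $\zeta$ and all large $j$,
$$\max_{L\le2^j}\Big|\sum_{n=1}^LG_n(\zeta)^\ell\Big|\le3\delta\,2^j+1.$$
Let $\delta\to0$ along a sequence. Weyl's criterion gives equidistribution almost everywhere.

### Necessity

Assume that $\lambda_n\ge0$ for all $n$, and that $N^{-1}\sum_{n\le N}G_n\to0$ on a set of positive measure. We prove (P). By (7.1), $\langle G_n,G_k\rangle=\lambda_{k,n}\ge1-(\tau_n-\tau_k)$ for $k\le n$.

**Step 1: reductions.** If $\tau_n$ were bounded, $(G_n)$ would converge in $L^2$ to a unimodular function, and so would its averages. This is impossible, so $\tau_n\to\infty$. The Schwarz–Pick estimate above then shows that $(G_n)$ is contracting. By the zero–one law, the averages tend to $0$ almost everywhere, and hence in $L^2$.

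It follows that
$$\tau_{2N}-\tau_N\to\infty.\tag{7.3}$$
Indeed, suppose $\tau_{2N}-\tau_N\le A$ for infinitely many $N$. For these $N$, there is an interval $J\subset(N,2N]$ of at least $N/(2A+1)$ integers on which $\tau_n$ varies by at most $1/2$. Then $\|\sum_{n\in J}G_n\|_2^2\ge(\#J)^2/2$, contradicting convergence in $L^2$.

**Step 2: martingale differences.** Put $D_n=G_{n-1}-\lambda_nG_n$, $v_n=1-\lambda_n^2$ and $\beta_n=g_n''(0)/2$. Then $|D_n|\le2$ and $\mu_n\le v_n\le2\mu_n$. The Schwarz–Pick lemma for $g_n(z)/z$ gives $|\beta_n|\le v_n$. By (7.1) with $\ell=1,2$,
$$\mathbb E_nD_n=0,\qquad\mathbb E_n|D_n|^2=v_n,\qquad\mathbb E_nD_n^2=\bar\beta_nG_n.\tag{7.4}$$

**Step 3: a change of measure.** Fix $\varepsilon\in(0,1)$. Let $N=2^j$ and $\kappa=\kappa(N,\varepsilon)$. Choose $\kappa$ blocks $B_i$, $i\in\mathcal I$, containing at least $\varepsilon N$ integers of $[1,N]$. By minimality, each meets $[1,N]$. Let $T$ be the set of integers in $\bigcup_{i\in\mathcal I}(n_i,n_{i+2}]$. Then $\sum_{n\in T}\mu_n\le3\kappa$, and $\tau_n<\tau_N+3$ for $n\in T$.

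By (7.3), for large $j$ we have $T\subset[1,2N]$ and
$$\lambda_{n,2N}\le\eta:=\varepsilon/1000\quad\text{whenever }n\in T\text{ or }n\le N.$$
Define the Riesz products
$$R_k=\prod_{n\in T,\,n>k}\big(1+\tfrac18\operatorname{Re}D_n\big),\qquad R=R_0>0.$$
Conditioning successively and using (7.4), we obtain
$$\mathbb E_kR=R_k,\qquad\mathbb E_{2N}R=1,\qquad\mathbb E_{2N}R^2\le\prod_{n\in T}(1+v_n/64)\le e^{\kappa}.\tag{7.5}$$

For $n\le2N$ let $y_n=\mathbb E_{2N}(RG_n)=\mathbb E_{2N}(R_nG_n)$. Since $G_{n-1}=\lambda_nG_n+D_n$, (7.4) gives
$$y_{n-1}=\lambda_ny_n+\tfrac1{16}\mathbf 1_T(n)\,(v_n+\bar\beta_ny_n).$$
As $|y_n|\le1$, the last term has modulus at most $\mu_n/4$. Backward induction gives $|y_n|\le\frac14+\lambda_{n,2N}$. In particular $|y_n|\le1/2$ for $n\in T$, and so
$$\operatorname{Re}y_{n-1}\ge\lambda_n\operatorname{Re}y_n+\mathbf 1_T(n)\,\mu_n/32.$$
Iterating, for $k\le N$,
$$\operatorname{Re}y_k\ge-\eta+\frac1{32}\sum_{n\in T,\,n>k}\mu_n\lambda_{k,n-1}.$$
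Suppose $k\in B_i$ with $i\in\mathcal I$. Then $T$ contains all integers in $(k,n_{i+2}]$, and these terms of the sum telescope to $1-\lambda_{k,n_{i+2}}\ge1-e^{-1}>1/2$. Hence $\operatorname{Re}y_k\ge1/64-\eta$ for such $k\le N$, while $\operatorname{Re}y_k\ge-\eta$ for every $k\le N$.

Put
$$L_j=\lfloor\varepsilon N/2\rfloor,\qquad Z_j=\operatorname{Re}\sum_{L_j<k\le N}G_k,\qquad A_j=\{Z_j>\varepsilon N/400\}.$$
At least $\varepsilon N/2$ of the indices in $Z_j$ lie in the chosen blocks. Therefore
$$\mathbb E_{2N}(RZ_j)\ge\varepsilon N/128-\eta N\ge\varepsilon N/200.$$
Since $Z_j\le N$, it follows that $\mathbb E_{2N}(R\mathbf 1_{A_j})\ge\varepsilon/400$. The conditional Cauchy–Schwarz inequality and (7.5) give, for all large $j$,
$$\mathbb E_{2^{j+1}}\mathbf 1_{A_j}\ge\gamma_j:=(\varepsilon/400)^2e^{-\kappa(2^j,\varepsilon)}\quad\text{a.e.}\tag{7.6}$$

**Step 4: conclusion.** Choose an integer $q$ with $\varepsilon2^q\ge4$. Since $A_j\in\mathcal G_{L_j}$, the events $A_{j+q},A_{j+2q},\dots$ all belong to $\mathcal G_{2^{j+1}}$. Repeated use of (7.6) gives
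$$m\Big(\bigcap_{r\ge0}A_{j+rq}^{\,c}\Big)\le\prod_{r\ge0}(1-\gamma_{j+rq}).$$
By Step 1, almost every point lies in only finitely many $A_j$. So the left side is positive for all large $j$. Hence $\sum\gamma_j$ converges along every residue class modulo $q$. Since $\varepsilon$ was arbitrary, (P) holds. ∎
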